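\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dirpath}[1]{\overrightarrow{P_{#1}}}

\title{Sharp bounds for monochromatic paths in random tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that, with high probability, the longest monochromatic directed path that is guaranteed in every $2$-edge-colouring of a random tournament on $N$ vertices has $(1+o(1))N/\sqrt{6\log_2 N}$ vertices. We obtain such an asymptotic formula for every fixed number of colours. For three or more colours even the order of magnitude was unknown, and this solves a problem of Buci\'c, Letzter and Sudakov. We also show that, up to a constant factor, the same lower bound holds for all oriented trees.
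\end{abstract}

\section{Introduction}

A basic question of Ramsey theory asks which monochromatic subgraphs appear in every edge-colouring of a given host graph. In the classical setting the host is complete. Here it will be a \emph{tournament}, that is, a complete graph in which every edge has been given a direction, and the answer depends strongly on these directions.

We write $G\to_k H$ if every colouring of the edges of $G$ with $k$ colours has a monochromatic copy of $H$. Let $\dirpath{n}$ be the directed path with $n$ vertices, and for a tournament $T$ let $m_k(T)$ be the largest $n$ with $T\to_k\dirpath{n}$. Chv\'atal \cite{chvatal} and Gy\'arf\'as and Lehel \cite{gl} showed that $m_k(T)\ge N^{1/k}$ whenever $T$ has $N$ vertices, and that this is tight for transitive tournaments.

Much longer paths are forced in the \emph{random tournament} $T_N$, whose edges are directed by independent fair coin tosses. Ben-Eliezer, Krivelevich and Sudakov \cite{bks} proved that $m_2(T_N)=\Omega(N/\log N)$ \emph{with high probability}, meaning with probability tending to $1$ as $N\to\infty$. They also noted that $m_2(T)=O(N/\sqrt{\log N})$ for every $N$-vertex tournament, and conjectured that $T_N$ attains this order. Buci\'c, Letzter and Sudakov \cite{bls} proved the conjecture. For general $k$ they showed that, with high probability,
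\[
c\left(\frac{N}{(\log N)^{1/2}}\right)^{1/(k-1)}\le m_k(T_N)\le C\left(\frac{N}{(\log N)^{1/k}}\right)^{1/(k-1)},
\]
where $c,C>0$ depend on $k$, and they posed the problem of closing the gap when $k\ge3$.

We close this gap and, moreover, find the leading constant for every $k\ge2$. Put
\[
\kappa_k=\frac1{\sqrt k}\left(\frac{k}{k-1}\right)^{(k-1)/2},\qquad
\lambda_k=\frac1{(k+1)!}\,\max_{0<\alpha\le1/2}\frac{f_k(\alpha)}{2\alpha},
\]
where $f_k(\alpha)=1-2(1-\alpha)^{k+1}+(1-2\alpha)^{k+1}+2\alpha^{k+1}$. The maximum exists, as $f_k(\alpha)=O(\alpha^2)$ and $f_k(1/2)=1$. Logarithms are to base $2$.

\begin{thm}\label{thm:main}
For every fixed $k\ge2$, with high probability,
\[
m_k(T_N)=(1+o(1))\left(\frac{N}{\kappa_k}\Big(\frac{\lambda_k}{\log N}\Big)^{1/k}\right)^{1/(k-1)}.
\]
\end{thm}

For $k=2$ and $k=3$ the function to be maximised is $3\alpha-2\alpha^2$ and $1-(1-2\alpha)^3$, respectively. Hence $\lambda_2=1/6$ and $\lambda_3=1/24$, and with high probability
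\[
m_2(T_N)=(1+o(1))\frac{N}{\sqrt{6\log N}},\qquad m_3(T_N)=(1+o(1))\frac{\sqrt N}{(243\log N)^{1/6}}.
\]

Buci\'c, Heberle, Letzter and Sudakov \cite{bhls} strengthened the two-colour result of \cite{bls} in another direction: with high probability $T_N\to_2S$ for every oriented tree $S$ with at most $cN/\sqrt{\log N}$ vertices. We prove the corresponding statement for more colours. By Theorem~\ref{thm:main}, it is best possible apart from the value of $c$.

\begin{thm}\label{thm:trees}
For every $k\ge3$ there is $c>0$ such that, with high probability, $T_N\to_kS$ for every oriented tree $S$ with at most $c\big(N/(\log N)^{1/k}\big)^{1/(k-1)}$ vertices.
\end{thm}

These questions arose in the study of the \emph{oriented size Ramsey number} $r_e(H,k)$, the least number of edges in an oriented graph $G$ with $G\to_kH$. The known bounds for directed paths are
\[
c\,n^{2k-2}(\log n)^{2/k}\le r_e\big(\dirpath{n},k\big)\le C\,n^{2k-2}\log n .
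\]
The upper bound is from \cite{bls}. The lower bound is due to Letzter and Sudakov \cite{ls}, who prove it in detail for $k=2$ and sketch the extension to all $k$. They suggested that random tournaments might match it, and Theorem~\ref{thm:trees} shows that they do.

\begin{cor}
For every $k\ge3$ there is $C$ such that $r_e(S,k)\le Cn^{2k-2}(\log n)^{2/k}$ for every oriented tree $S$ on $n\ge2$ vertices, and in particular for $S=\dirpath{n}$.
\end{cor}

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} collects known tools and shows how to place a coloured tournament without long monochromatic paths in a thin part of a grid. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:trees} in Section~\ref{sec:trees}. Section~\ref{sec:conclusion} contains two open problems.

All colourings are edge-colourings with colour set $[k]=\{1,\dots,k\}$. The number $k\ge2$ is fixed, implicit constants may depend on it, and we write $\kappa=\kappa_k$ and $\lambda=\lambda_k$.

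\section{Preliminaries}\label{sec:prelim}

Let $e(A,B)$ be the number of edges directed from $A$ to $B$. For a positive integer $q$, call a tournament \emph{$q$-pseudorandom} if $e(A,B)\ge|A||B|/3$ for all disjoint sets $A,B$ of size at least $q$. We use four known results.

\begin{lem}[{\cite[Lemma 6]{bls}}]\label{lem:pseudo}
There is $\sigma>0$ such that $T_N$ is $\lceil\sigma\log N\rceil$-pseudorandom with high probability.
\end{lem}

\begin{lem}[{\cite[Section 4]{bls}}]\label{lem:orpath}
Let $G$ be a directed graph with at least $4(x+m)|V(G)|$ edges, in which every set of at least $x$ vertices contains $\dirpath{m}$. Then $G$ contains every oriented path with at most $m$ vertices.
\end{lem}

\begin{thm}[El Sahili \cite{elsahili}]\label{thm:elsahili}
A tournament with at least $3m$ vertices contains every oriented tree with $m$ vertices.
\end{thm}

\begin{thm}[Janson's inequality, see {\cite[Theorem 2.14]{jlr}}]\label{thm:janson}
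Choose the elements of a finite set independently at random. Let $(E_i)$ be a finite family of non-empty subsets, and let $A_i$ be the event that all of $E_i$ is chosen. Put $\mu=\sum_i\mathbb P(A_i)$ and $\Delta=\sum\mathbb P(A_i\cap A_j)$, summing over the ordered pairs $(i,j)$ with $E_i\cap E_j\ne\emptyset$, including $i=j$. The probability that no $A_i$ occurs is at most $\exp(-\mu^2/(2\Delta))$.
\end{thm}

The Gallai--Hasse--Roy--Vitaver theorem says that a directed graph without $\dirpath{n+1}$ splits into $n$ independent sets. We need in addition some control over the edges between these sets. It comes from depth-first search, which was used differently for this problem in \cite{bks,bls}.

\begin{defn}
A \emph{levelling of height $n$} of a directed graph $G$ is a map $h:V(G)\to[n]$ such that each \emph{level} $h^{-1}(j)$ is independent, and each vertex $v$ has at most one out-neighbour in $h^{-1}(j)$ for every $j<h(v)$.
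\end{defn}

\begin{lem}\label{lem:level}
A directed graph $G$ without $\dirpath{n+1}$ has a levelling of height $n$.
\end{lem}
\begin{proof}
Run depth-first search on $G$, and obtain $G'$ by deleting all edges that go from a vertex to one of its ancestors in the search forest. If $vu$ is an edge of $G'$, then the search finishes $u$ before $v$, so $G'$ is acyclic. Let $h(v)$ be the largest order of a directed path in $G'$ ending at $v$. Then $h$ increases strictly along the edges of $G'$, which include those of the forest. In particular, the proper ancestors of $v$ lie in distinct levels below $h(v)$. Both properties follow.
\end{proof}

We order $\Z^d$ coordinatewise, write $e_i$ for the unit vectors and put $\one=(1,\dots,1)$. For a positive integer $s$, a set $X\subseteq\Z^d$ is \emph{$s$-thin} if there are no $x,y\in X$ with $y\ge x+s\one$. Such a set meets every progression with difference $s\one$ at most once. As $[r]^d$ is covered by $dsr^{d-1}$ such progressions, we have the following.

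\begin{obs}\label{obs:thin}
An $s$-thin subset of $[r]^d$ has at most $dsr^{d-1}$ points.
\end{obs}

\begin{lem}\label{lem:grid}
Let $T$ be a $k$-coloured $q$-pseudorandom tournament on $N$ vertices with no monochromatic $\dirpath{n+1}$, and let $s\le q/(3k)$ be a positive integer. Then $V(T)$ can be identified with a subset of $[n]^k$ so that
\begin{enumerate}
\item[(i)] for every $r$, each vertex $y$ has at most $kr$ out-neighbours $x$ with $y-r\one\le x\le y$;
\item[(ii)] $V(T)$ has an $s$-thin subset of size at least $N-2q\lceil n/s\rceil^{k-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $i<k$ let $h_i$ be a levelling of height $n$ of colour $i$, and put $h'=(h_1,\dots,h_{k-1})$. The edges $vu$ of colour $k$ with $h'(u)\le h'(v)$ and $h'(u)\ne h'(v)$ form an acyclic graph. Extend it to a maximal acyclic spanning subgraph $G$ of colour $k$, and let $h_k(v)$ be the largest order of a directed path in $G$ ending at $v$. By maximality, the ends of any edge of colour $k$ are joined by a directed path in $G$, so $h_k$ takes different values on them. Thus $(h_1,\dots,h_k)$ is injective, and we use it as the identification.

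Let $yx$ be an edge with $x\le y$. If its colour is $i<k$, then $x_i<y_i$, and $x$ is determined by $y$, $i$ and $x_i$. If its colour is $k$, then it is not in $G$, because $x_k\le y_k$. Hence $x$ and $y$ differ only in the last coordinate. This proves (i).

Cut $[n]$ into $\lceil n/s\rceil$ intervals of size at most $s$. A \emph{column} is the product of $k-1$ of these intervals with $[n]$. Sort the vertices of each column by their last coordinate, and delete the first $q$ and the last $q$ (or all of them, if there are fewer than $2q$). Suppose that two surviving vertices satisfy $y\ge x+s\one$. Let $A$ consist of the first $q$ vertices in the column of $x$, and $B$ of the last $q$ in the column of $y$. For all $a\in A$ and $b\in B$ we have $a\le b$, with strict inequality in the first $k-1$ coordinates. By the previous paragraph, each $b\in B$ has at most $(k-1)s<q/3$ out-neighbours in $A$. This contradicts pseudorandomness, so (ii) holds.
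\end{proof}

Together with Observation~\ref{obs:thin}, this gives $N\le ksn^{k-1}+2q\lceil n/s\rceil^{k-1}$. Taking $s=\lceil q^{1/k}\rceil$ already yields a lower bound of the right order on $m_k(T_N)$, for every $k$.

\section{Main result}\label{sec:main}

In this section $L=\log N$, and $n_0$ is defined by
\[
N=\kappa\,n_0^{k-1}(L/\lambda)^{1/k}.
\]
We have to show that $m_k(T_N)=(1+o(1))n_0$. For a finite non-empty set $X\subseteq\Z^k$, let $c(X)$ be the number of pairs $(x,y)\in X^2$ with $x\le y$, including those with $x=y$, and put
\[
d(X)=\max_{\emptyset\ne Y\subseteq X}\frac{c(Y)}{|Y|}.
\]
Let $p_i(X)$ be the number of lines in direction $e_i$ that meet $X$.

In Lemma~\ref{lem:grid}, the direction of nearly every edge between close comparable points is prescribed, and a small part of $T_N$ can follow only about $L$ prescriptions per vertex. So the task is essentially to find the largest thin set $X\subseteq[n]^k$ with $d(X)\le L$. The constant $\lambda$ comes from the local structure of this set, and $\kappa$ from its global shape.

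To describe the shape, let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Let $g(z)=\prod_{i=1}^k\varphi(z_i)$, let $H=\{z\in\mathbb R^k:\sum z_i=0\}$, and let $\pi$ be the orthogonal projection onto $H$. Then $g(\pi z)\ge g(z)$, and
\begin{equation}\label{eq:gauss}
\int_Hg^{1-1/k}=\left(\frac k{k-1}\right)^{(k-1)/2}=\sqrt k\,\kappa .
\end{equation}
The best sets lie along the surface $\sum_i\Phi^{-1}(x_i/n)=0$. This surface also appears in recent work of Elvey Price and Park \cite{epp}, as the limit shape of a random antichain in a cube.

\subsection{The lower bound}

The first lemma bounds the number of comparable pairs from below, in the spirit of Kleitman's theorem \cite{kleitman}, but in terms of projections.

\begin{lem}\label{lem:local}
Every finite non-empty $X\subseteq\Z^k$ satisfies $\lambda|X|^k\le d(X)\,p_1(X)\cdots p_k(X)$.
\end{lem}
\begin{proof}
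Write $p_i=p_i(X)$, and let $a,b\ge0$ be integers. Suppose that $Y\subseteq X$ contains the lowest $a$ points of $X$ on each line in direction $e_1$, and the highest $b$ points of $X$ on each line in direction $e_k$ (all of them, if there are fewer). We claim that
\begin{equation}\label{eq:count}
c(Y)\ge\sum_{t\in\Z_{\ge0}^k}\Big(|X|-\sum_it_ip_i-|X\setminus Y|\big(1_{t_1\ge a}+1_{t_k\ge b}\big)\Big)_+,
\end{equation}
where $u_+=\max(u,0)$.

Fix $t$ and start at a point $z\in X$. For $i=2,\dots,k-1$ in turn, move in direction $e_i$ to the $t_i$-th next point of $X$, and call the final point $z'$. The move in direction $e_i$ is injective, and is undefined for at most $t_ip_i$ points. Let $x$ be the $(t_1+1)$-st point of $Y$ on the ray from $z$ in direction $-e_1$, and let $x'$ be the $(t_k+1)$-st point of $Y$ on the ray from $z'$ in direction $e_k$. Rays include their initial points.

If $x$ is undefined, then either $z\notin Y$, or $z$ is among the lowest $t_1$ points of $Y$ on its line. If in addition $t_1<a$, then $z$ must be among the lowest $t_1$ points of $X$ on its line. So $x$ is undefined for at most $t_1p_1+|X\setminus Y|1_{t_1\ge a}$ points $z$, and the analogous bound holds for $x'$ and $z'$. Therefore the number of $z$ for which everything is defined is at least the summand in \eqref{eq:count}. Each gives a pair $x\le x'$ in $Y$. This pair determines all the points $(x'_1,\dots,x'_i,x_{i+1},\dots,x_k)$ that were visited, and hence it determines $z$ and $t$. This proves \eqref{eq:count}.

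To avoid rounding errors we apply \eqref{eq:count} to the blow-up $X^*=\bigcup_{x\in X}(Mx+[M]^k)$, with $M\to\infty$. It has $M^k|X|$ points, and $p_i(X^*)=M^{k-1}p_i$. Put $w_i=|X|/p_i$, let $\alpha$ attain the maximum defining $\lambda$, and take $a=\lfloor\alpha Mw_1\rfloor$ and $b=\lfloor\alpha Mw_k\rfloor$. At most $2\alpha|X^*|$ points are required to lie in $Y$, so we may choose $Y\subseteq X^*$ with $|Y|=\lceil2\alpha|X^*|\rceil$. In the variables $u_i=t_i/(Mw_i)$, the sum in \eqref{eq:count} is a Riemann sum, and we get
\[
c(Y)\ge(1-o(1))|X^*|M^kw_1\cdots w_k\int_{u\ge0}\Big(1-\sum_iu_i-(1-2\alpha)\big(1_{u_1\ge\alpha}+1_{u_k\ge\alpha}\big)\Big)_+du .
\]
Recall that $\int_{u\ge0}(y-\sum u_i)_+du=y^{k+1}/(k+1)!$ for $y\ge0$. By inclusion--exclusion, the region $u_1,u_k<\alpha$ contributes $\big(1-2(1-\alpha)^{k+1}+(1-2\alpha)^{k+1}\big)/(k+1)!$. Each of the two regions in which exactly one of $u_1,u_k$ is at least $\alpha$ contributes $\alpha^{k+1}/(k+1)!$, and the last region contributes nothing. The integral is thus $f_k(\alpha)/(k+1)!=2\alpha\lambda$, and so
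\[
c(Y)\ge(1-o(1))\lambda M^kw_1\cdots w_k|Y|.
\]
On the other hand, if $Y$ has $y_x$ points in the cube that replaces $x$, then
\[
c(Y)\le\sum_{x\le x'}y_xy_{x'}\le M^k\sum_{x\le x'}\min(y_x,y_{x'})=M^k\sum_{j\ge1}c(\{x:y_x\ge j\})\le M^kd(X)|Y|.
\]
Hence $\lambda w_1\cdots w_k\le d(X)$, as required.
\end{proof}

We shall apply Lemma~\ref{lem:local} in small cubes. The next lemma adds up the resulting bounds.

\begin{lem}\label{lem:global}
Let $n\to\infty$, and let $s,r$ be positive integers with $s=o(r)$ and $r=o(n)$. Every $s$-thin set $X\subseteq[n]^k$ has disjoint non-empty subsets $X_Q$, each contained in a translate $Q$ of $[r]^k$, such that
\[
\sum_Q|X_Q|\ge(1-o(1))|X|\qquad\text{and}\qquad\sum_Q\big(p_1(X_Q)\cdots p_k(X_Q)\big)^{1/k}\le(\kappa+o(1))n^{k-1}.
\]
\end{lem}
\begin{proof}
Partition $\Z^k$ into a grid of translates $Q$ of $[r]^k$, and let $X_Q=\{x\in X\cap Q:x+s\one\in Q\}$. By averaging over the shifts of the grid, we may assume that $\sum|X_Q|\ge(1-ks/r)|X|$. Keep only the cubes with $X_Q\ne\emptyset$. As $X$ is $s$-thin, no two of them differ by a multiple of $r\one$, so there are $O((n/r)^{k-1})$ of them.

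Let $D=\{u\in\Z^k:u\le x\text{ for some }x\in X\}$ and $E_i=\{u\in D\cap[n]^k:u+e_i\notin D\}$. We claim that
\begin{equation}\label{eq:proj}
p_i(X_Q)\le|E_i\cap Q|+ksr^{k-2}.
\end{equation}
Let $\ell$ be a line in direction $e_i$ through a point $x\in X_Q$. The highest point of $D$ on $\ell$ belongs to $E_i$. If this point is not in $Q$, then $\ell\cap Q\subseteq D$, and we call $\ell$ \emph{full}. Now $x+s\one$ lies in $Q\setminus D$, so no full line contains a point that is at least $x+s\one$. Thus the full lines meeting $X_Q$ correspond to an $s$-thin subset of a translate of $[r]^{k-1}$, and \eqref{eq:proj} follows from Observation~\ref{obs:thin}.

Fix $\eta\in(0,1/2)$. For $y\in[0,n]^k$ define $\Psi(y)\in\mathbb R^k$ and weights $v_i(y)$ by
\[
\Psi(y)_i=\Phi^{-1}\big(\eta+(1-2\eta)y_i/n\big),\qquad v_i(y)=\frac{\varphi(\Psi(y)_i)}{g(\Psi(y))^{1/k}}.
\]
The weights have product $1$, are bounded in terms of $\eta$, and change by a factor of $1+o(1)$ over distances $O(r)$. Let $\Sigma_i$ be the union, over $u\in E_i$, of the unit faces
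\[
\{y:\ y_i=u_i,\text{ and }u_j-1<y_j<u_j\text{ for all }j\ne i\}.
\]
Pick $x_Q\in X_Q$. The AM--GM inequality and \eqref{eq:proj} give
\begin{equation}\label{eq:amgm}
\sum_Q\Big(\prod_ip_i(X_Q)\Big)^{1/k}\le\frac1k\sum_Q\sum_iv_i(x_Q)p_i(X_Q)\le\frac{1+o(1)}k\sum_i\int_{\Sigma_i}v_i+o(n^{k-1}).
\end{equation}
Changing variables in the $k-1$ coordinates other than $i$, we have
\[
\int_{\Sigma_i}v_i=\Big(\frac n{1-2\eta}\Big)^{k-1}\int_{\Psi(\Sigma_i)}g^{1-1/k}.
\]
The sets $\Sigma_i$ are disjoint, and $\pi$ is injective on $\bigcup_i\Psi(\Sigma_i)$. Indeed, otherwise there are $y\in\Sigma_i$ and $y'\in\Sigma_{i'}$ with $y'_j>y_j$ for all $j$. Rounding up coordinatewise gives $\lceil y\rceil+e_i\le\lceil y'\rceil\in D$, which contradicts $\lceil y\rceil\in E_i$. Moreover, $\pi$ multiplies the measure of each $\Psi(\Sigma_i)$ by $k^{-1/2}$ uniformly, and it does not decrease $g$. By \eqref{eq:gauss},
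\[
\sum_i\int_{\Psi(\Sigma_i)}g^{1-1/k}\le\sqrt k\int_Hg^{1-1/k}=k\kappa .
\]
So \eqref{eq:amgm} is at most $\big((1-2\eta)^{1-k}\kappa+o(1)\big)n^{k-1}$. As $\eta$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix $\eps\in(0,1)$, and put $q=\lceil\sigma L\rceil$, $s=\lceil L^{2/3}\rceil$ and $r=\lceil L^{3/4}\rceil$. Given an injection $\iota$ from a subset of $\Z^k$ to $V(T_N)$, call a pair of distinct points $x\le y$ \emph{reversed} if the edge goes from $\iota(y)$ to $\iota(x)$.

\begin{claim}\label{claim:first}
With high probability, for every $Y\subseteq[r]^k$ with $c(Y)>(1+\eps)L|Y|$, every injection $Y\to V(T_N)$ has more than $kr|Y|$ reversed pairs.
\end{claim}
\begin{proof}
Fix $Y$, of size $m$, and an injection. For large $N$ we can select $P=m\lfloor(1+\eps/2)L\rfloor$ comparable pairs of distinct points of $Y$. The probability that at most $krm$ of them are reversed is at most
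\[
2^{-P}\Big(\frac{eP}{krm}\Big)^{krm}=N^{-(1+\eps/2-o(1))m},
\]
uniformly in $m$. There are at most $(r^kN)^m=N^{(1+o(1))m}$ choices of $Y$ and the injection. Summing over $m\ge1$ gives $o(1)$.
\end{proof}

Suppose that $T_N$ is $q$-pseudorandom and has the property in Claim~\ref{claim:first}, but has a $k$-colouring with no monochromatic $\dirpath{n+1}$, where $n=\lfloor(1-\eps)n_0\rfloor$. Apply Lemma~\ref{lem:grid}. Since $q/s^{k-1}=o(L^{1/k})$, we get an $s$-thin set $X\subseteq[n]^k$ of $(1-o(1))N$ vertices. Take the sets $X_Q$ given by Lemma~\ref{lem:global}. By Lemma~\ref{lem:grid}(i), any $Y\subseteq X_Q$ has at most $kr|Y|$ reversed pairs, so $d(X_Q)\le(1+\eps)L$. Lemmas~\ref{lem:local} and~\ref{lem:global} now give
\[
(1-o(1))N\le\sum_Q|X_Q|\le\Big(\frac{(1+\eps)L}\lambda\Big)^{1/k}(\kappa+o(1))n^{k-1}\le(1-\eps^2+o(1))N,
\]
a contradiction for large $N$.
\end{proof}

\subsection{The upper bound}

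We first construct a set for which Lemmas~\ref{lem:local} and~\ref{lem:global} are both asymptotically tight. This needs a one-dimensional estimate.

\begin{lem}\label{lem:interval}
If $Z\subseteq[0,1]$ is a finite union of intervals, of total length $|Z|$, then
\[
\frac1{(k-1)!}\iint_{u,v\in Z,\ u<v}(v-u)^{k-1}\,du\,dv\le\lambda|Z|.
\]
\end{lem}
\begin{proof}
Write $Z$ as a union of at least two disjoint intervals, possibly adjacent. Keep their lengths and order fixed and vary the gaps between them, which are non-negative and sum to at most $1-|Z|$. The integral is a convex non-decreasing function of the gaps, so it is maximised when a single gap has length $1-|Z|$. We may thus assume that $Z=[0,a]\cup[1-b,1]$, where $a\le b\le1-a$. The left-hand side is then
\[
\frac{a^{k+1}+b^{k+1}+1-(1-a)^{k+1}-(1-b)^{k+1}+(1-a-b)^{k+1}}{(k+1)!}.
\]
With $a+b$ fixed, its derivative in $a$ is $\big(a^k+(1-a)^k-b^k-(1-b)^k\big)/k!$, which is non-negative by convexity. So it is at most its value at $a=b$, namely $f_k(|Z|/2)/(k+1)!\le\lambda|Z|$.
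\end{proof}

\begin{lem}\label{lem:construction}
Fix $\eps>0$, and let $n,w\to\infty$ with $w=o(n)$. There is a set $X\subseteq[n]^k$ with
\[
|X|\ge(1-\eps)\kappa wn^{k-1}\qquad\text{and}\qquad d(X)\le(\lambda+o(1))w^k,
\]
which splits into pieces of size $O(w^{2k})$ such that points in different pieces are incomparable.
\end{lem}
\begin{proof}
Let $R$ be a large constant depending on $\eps$; implicit constants may depend on $R$. For $x\in(0,n)^k$ put
\[
z(x)=\big(\Phi^{-1}(x_i/n)\big)_{i\in[k]},\qquad\tau(x)=\frac nw\,g(\pi z(x))^{1/k}\sum_iz_i(x).
\]
Let $X_0$ be the set of lattice points in the region given by $\|\pi z(x)\|\le R$ and $0\le\tau(x)<1$. We have $dx=n^kg(z)\,dz$. In the coordinates $z$, the region is a layer over a ball in $H$, of thickness $w/(\sqrt k\,n\,g^{1/k})=o(1)$. Its boundary in the coordinates $x$ meets $O(n^{k-1})$ unit cubes. Therefore
\[
|X_0|=(1+o(1))\frac{wn^{k-1}}{\sqrt k}\int_{z\in H,\ \|z\|\le R}g^{1-1/k}\ge(1-\eps/2)\kappa wn^{k-1},
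\]
by \eqref{eq:gauss}, if $R$ is large enough.

Let $x,y\in X_0$ be comparable. The differences $z_i(y)-z_i(x)$ have the same sign and their sum is $O(w/n)$, so $\|y-x\|=O(w)$. Linearising at $x$ gives, uniformly,
\[
\tau(y)-\tau(x)=\frac1w\sum_i\frac{y_i-x_i}{v_i}+o(1),\qquad\text{where }v_i=\frac{\varphi(z_i(x))}{g(z(x))^{1/k}}.
\]
The $v_i$ have product $1$ and are bounded away from $0$ and $\infty$. So the number of $u\in\Z_{\ge0}^k$ with $\sum u_i/v_i\le tw$ is $(t^k/k!+o(1))w^k$, uniformly for $0\le t\le2$. Hence, for $x\in X_0$ and an interval $Z\subseteq[0,1)$, the number of $y\in X_0$ that are comparable to $x$ and have $\tau(y)\in Z$ is at most
\begin{equation}\label{eq:degree}
w^k\left(\int_Z\frac{|t-\tau(x)|^{k-1}}{(k-1)!}\,dt+o(1)\right).
\end{equation}

Fix $M$, cut $[0,1)$ into equal intervals $Z_1,\dots,Z_M$, and put
\[
K_{ab}=\frac2{M^2}+M\int_{Z_a}\int_{Z_b}\frac{|u-v|^{k-1}}{(k-1)!}\,du\,dv .
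\]
The integrand is $1$-Lipschitz in each variable. So for $\tau(x)\in Z_a$ and $Z=Z_b$, the bound \eqref{eq:degree} is eventually at most $w^kK_{ab}$. Also $K_{ab}=K_{ba}$, and Lemma~\ref{lem:interval} gives $\sum_{a,b\in A}K_{ab}\le2(\lambda+1/M)|A|$ for all $A\subseteq[M]$. Now let $Y\subseteq X_0$ have $y_a$ points in $\tau^{-1}(Z_a)$, and put $A_j=\{a:y_a\ge j\}$. Counting ordered comparable pairs, we find
\[
2c(Y)-|Y|\le w^k\sum_{a,b}\min(y_a,y_b)K_{ab}=w^k\sum_{j\ge1}\sum_{a,b\in A_j}K_{ab}\le2(\lambda+1/M)w^k|Y|.
\]
As $M$ was arbitrary, $d(X_0)\le(\lambda+o(1))w^k$.

Finally, take a randomly shifted grid of cubes of side $\lceil w^2\rceil$, and delete each point of $X_0$ that is comparable to a point of $X_0$ in another cube. Comparable points are at distance $O(w)$, so each point is deleted with probability $O(1/w)$. For some shift, the remaining set $X$ is as required.
\end{proof}

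A \emph{copy} of $Y\subseteq\Z^k$ in a tournament is an injection of $Y$ into its vertex set with no reversed pairs.

\begin{lem}\label{lem:embed}
Fix $\eps\in(0,1)$. Let $Y\subseteq\Z^k$ satisfy $|Y|=O(L^2)$ and $d(Y)\le(1-\eps)L$, and let $W$ be a fixed set of $M=\lceil N^{1-\eps/10}\rceil$ vertices of $T_N$. For large $N$, the probability that $W$ contains no copy of $Y$ is at most $\exp(-N^{3/2}/2)$.
\end{lem}
\begin{proof}
We may assume that $Y$ is not an antichain. Let $m=|Y|$, and fix a linear extension of $Y$ and an ordering of $W$. For each $m$-set $S\subseteq W$, let $A_S$ be the event that the increasing bijection $Y\to S$ is a copy. This event asks that certain pairs in $W$ be directed forwards, so Theorem~\ref{thm:janson} applies.

Given $S$, the proportion of $m$-sets $S'$ with $|S\cap S'|=j$ is at most $(m^2/M)^j$. For these, $A_S$ and $A_{S'}$ have at most $\min\{\binom j2,(1-\eps)Lj\}$ pairs in common. Thus
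\[
\frac\Delta{\mu^2}\le\sum_{j=2}^m\Big(\frac{m^2}M\Big)^j2^{\min\{\binom j2,\,(1-\eps)Lj\}}.
\]
A term with $j\le\eps L/10$ is at most $N^{-4j/5}$, and a term with $j>\eps L/10$ is at most $N^{-\eps j/2}$. So every term is at most $N^{-8/5}$, and the sum is at most $N^{-3/2}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Fix $\eps\in(0,1/12)$. Apply Lemma~\ref{lem:construction} with $n=\lceil(1+4\eps)n_0\rceil$ and $w=((1-2\eps)L/\lambda)^{1/k}$. For large $N$ we get $X\subseteq[n]^k$ with $d(X)\le(1-\eps)L$, with pieces of size $O(L^2)$, and with
\[
|X|\ge(1-\eps)(1-2\eps)(1+4\eps)N\ge N.
\]
Delete points so that $|X|=N$. By Lemma~\ref{lem:embed} and a union bound over at most $N2^N$ choices, with high probability every set of $M=\lceil N^{1-\eps/10}\rceil$ vertices contains a copy of every piece. Take vertex-disjoint copies of distinct pieces until fewer than $M$ vertices are left, and label each covered vertex $v$ with its point $h(v)\in X$.

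Let $t=\lceil M^{1/(k-1)}\rceil=o(n)$. Give the other vertices distinct labels of the form
\[
ne_1+(a_1,\dots,a_{k-1},-a_1-\dots-a_{k-1}),\qquad a\in[t]^{k-1}.
\]
These are incomparable with each other and with all points of $[n]^k$. Now no edge $uv$ has $h(v)\le h(u)$, so we can give each edge $uv$ a colour $i$ with $h(u)_i<h(v)_i$. The $i$-th coordinate increases along any directed path of colour $i$, and it takes at most $n+kt$ values. Hence $m_k(T_N)\le n+kt=(1+4\eps+o(1))n_0$.
\end{proof}

\section{Oriented trees}\label{sec:trees}

By Lemma~\ref{lem:pseudo}, Theorem~\ref{thm:trees} is a consequence of the following deterministic statement.

\begin{thm}\label{thm:trees-general}
For every $k\ge3$ there is $C$ with the following property. Let $n\ge q^{k-1}$, and let $T$ be a $k$-coloured $q$-pseudorandom tournament with at least $Cn^{k-1}q^{1/k}$ vertices. Then some colour contains every oriented tree on $n$ vertices.
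\end{thm}

We simplify the forbidden trees step by step, until all colours but one have a levelling. The reduction of a tree to its core, and then to paths, follows Buci\'c, Letzter and Sudakov \cite{blstrees}. Their argument for tournaments removes a colour without long paths by passing to an independent set. That would cost a power of $q$ here, so we keep such colours together with their levellings. The last colour is handled by the following lemma.

\begin{lem}\label{lem:blocks}
Let $s,\chi,m$ be positive integers, and let $B_1,\dots,B_K$ be disjoint vertex sets, called blocks, in an oriented graph $G$. Suppose that each block is a union of at most $\chi$ sets that span tournaments, and that $e(A,A')\ge|A||A'|/6$ whenever $A\subseteq B_i$, $A'\subseteq B_j$, $i<j$ and $|A|,|A'|\ge s$. If $\sum|B_i|\ge4Ks+192\chi m$, then $G$ contains every oriented tree $S$ with at most $m$ vertices.
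\end{lem}
\begin{proof}
Put $u=48\chi$ and discard the blocks of size less than $4s$. At least $4um$ vertices remain. As $S$ is a tree, it can be partitioned into a sequence of non-empty \emph{layers} so that every edge goes from a layer to the next one.

We group consecutive layers into sets $V_1,V_2,\dots$, and choose unions of blocks $W_1,W_2,\dots$, each preceding the next. We require that $|W_j|\ge u|V_j|$, and that $V_j$ is a single layer or $W_j$ is a single block. At step $j$, let $V$ be the first unassigned layer. Use up the shortest initial run of unused blocks with at least $u|V|$ vertices, and let $B$ be its last block. If $|B|<u|V|$, let $W_j$ be the whole run and let $V_j=V$. Otherwise let $W_j=B$, and let $V_j$ be the longest run of layers that starts with $V$ and has $u|V_j|\le|B|$. If another layer $V'$ follows $V_j$, then this step uses fewer than $u(2|V_j|+|V'|)$ vertices. So fewer than $3um$ vertices have been used before any step, and every step can be carried out.

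Next, repeatedly delete a vertex of some $W_j$ that has fewer than $|W_{j+1}|/12$ surviving out-neighbours in $W_{j+1}$, or fewer than $|W_{j-1}|/12$ surviving in-neighbours in $W_{j-1}$. Here sizes refer to the original sets, and conditions on non-existent sets are ignored. We claim that no block loses $s$ vertices for the same one of these two reasons. Otherwise consider the first time that this happens, say for a set $A\subseteq W_j$ and the first reason. Every block has lost fewer than $2s$ vertices, so it retains at least half of its vertices, and at least $s$. Summing over the blocks of $W_{j+1}$, we find at least $s|W_{j+1}|/12$ edges from $A$ to the survivors in $W_{j+1}$, a contradiction. The second reason is symmetric. In particular, at least half of each $W_j$ survives.

We embed each $V_j$ among the survivors of $W_j$. Order the components of all the forests $S[V_j]$ so that each one after the first is joined to the earlier ones by exactly one edge. We place a component of $S[V_j]$ entirely inside the appropriate out- or in-neighbourhood of the end of this edge that is already embedded; the first component has no such restriction. At least $|W_j|/12-|V_j|\ge3\chi|V_j|$ unused vertices are available. If $V_j$ is a single layer, the component is a single vertex. Otherwise the available vertices lie in one block, so they contain a tournament on $3|V_j|$ vertices, and Theorem~\ref{thm:elsahili} applies.
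\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees-general}]
Let $\beta=(k-2)/(k-1)>0$. For $\mathbf n=(n_1,\dots,n_k)\in[n]^k$ put
\[
F(\mathbf n)=q^{1/k}n^{1-\beta}(n_1\cdots n_k)^\beta .
\]
Then $F(n,\dots,n)=n^{k-1}q^{1/k}$ and $F(\mathbf n)\ge\max\{q,n_1,\dots,n_k\}$. A \emph{configuration of type} $\mathbf t\in\{0,1,2,\dots,\infty\}^k$ is a pair $(U,\mathbf n)$, with $U\subseteq V(T)$, such that for each colour $i$:
\begin{itemize}
\item if $t_i=0$, then colour $i$ has a levelling $h_i$ of height $n_i$ on $U$;
\item if $t_i>0$, then there is an oriented tree $S_i$, with at most $n_i$ vertices and a vertex partition into at most $t_i$ oriented paths, that has no copy of colour $i$ in $U$.
\end{itemize}
These conditions pass to subsets of $U$. The \emph{ratio} of the configuration is $|U|/F(\mathbf n)$. We show that for every type $\mathbf t\ne(0,\dots,0)$ the ratio is bounded by a constant depending only on $k$ and $\mathbf t$. The case $\mathbf t=(\infty,\dots,\infty)$ gives the theorem. We use induction along the coordinatewise order on types, which has no infinite decreasing sequence.

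Let $I=\{i:t_i=0\}$, and call $(h_i(v))_{i\in I}$ the \emph{label} of $v\in U$. Both cases below use the following partition. Given a positive integer $K\le\max_{i\in I}n_i$, put $K_i=\min\{K,n_i\}$ and $\Lambda=\prod_{i\in I}K_i$. For $i\in I$, cut $[n_i]$ into $K_i$ non-empty intervals of size at most $2n_i/K_i$. This splits $U$, according to labels, into $\Lambda$ \emph{boxes}. The successor of a box is obtained by moving to the next interval in every coordinate with $K_i=K$. In the other coordinates the intervals are singletons, and they stay fixed. In this way the boxes form at most $k\Lambda/K$ \emph{chains}, each with at most $K$ boxes.

By the definition of a levelling, a vertex sends at most $2k\max_{i\in I}n_i/K$ edges with colours in $I$ to any one earlier box of its chain. Put $s=q+\lceil12k\max_{i\in I}n_i/K\rceil$. Pseudorandomness then implies the following.
\begin{itemize}
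\item[$(*)$] If $A$ lies in a box, $A'$ lies in an earlier box of the same chain, and $|A|,|A'|\ge s$, then at least $|A||A'|/6$ edges from $A$ to $A'$ have colours outside $I$.
\end{itemize}

\subsection*{Case 1: all colours but one have a levelling}
Say $I=[k-1]$. Write $F=F(\mathbf n)$, $\Pi=n_1\cdots n_k$ and $b=\Pi/F=(\Pi/n)^{1/(k-1)}q^{-1/k}$. Vertices with the same label span a tournament of colour $k$. So Theorem~\ref{thm:elsahili} gives $|U|<3\Pi=3bF$, and we may assume that $b>1$.

Since $n_k\le n$, we have $b\le\max_{i\in I}n_i$, and we may take $K=\lceil b\rceil$. A box has at most $\chi=\lfloor2^kn_1\cdots n_{k-1}/\Lambda\rfloor$ labels. By $(*)$, Lemma~\ref{lem:blocks} applies to colour $k$ and the boxes of a chain, taken in reverse order. As $S_k$ does not appear, each chain has fewer than $4Ks+192\chi n_k=O(Kq+n+\Pi/\Lambda)$ vertices. Using $\Lambda\le K^{k-1}$, we obtain
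\[
|U|=O\big(b^{k-1}q+b^{k-2}n+\Pi/b\big).
\]
Each of the three terms is at most $F$, because $F=\Pi/b=b^{k-2}nq^{1-1/k}$ and $b\le nq^{-1/k}$. So the ratio is bounded.

\subsection*{Case 2: at least two colours have a forbidden tree}
Now $|I|\le k-2$. Take a configuration $(U,\mathbf n)$ of type $\mathbf t$ in $T$ with the largest ratio $\rho$. Suppose, for a contradiction, that $\rho$ is sufficiently large in terms of $k$ and $\mathbf t$. Note that $|U|\ge\rho\max\{q,n_1,\dots,n_k\}$.

\begin{claim}\label{claim:dense}
There is $\gamma\in(0,1)$, depending only on $k$, such that every $U'\subseteq U$ with $|U'|\ge2^{-k-1}|U|$ spans at least $\gamma|U|^2$ edges with colours outside $I$.
\end{claim}
\begin{proof}
Let $K$ be a large constant depending on $k$. If $n_i<K$ for all $i\in I$, then at least $K^{-k}|U'|$ vertices of $U'$ share a label, and all edges between them have colours outside $I$.

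Otherwise form the boxes and chains. After shifting the levels, a box is itself a configuration of type $\mathbf t$, with $n_i$ replaced by at most $2n_i/K_i$ for $i\in I$. By the maximality of $\rho$, it has at most $2^k\Lambda^{-\beta}|U|$ vertices. Some chain contains at least $x=K|U'|/(k\Lambda)$ vertices of $U'$. As $\Lambda\le K^{k-2}$, we have $\Lambda^{1-\beta}/K\le K^{-1/(k-1)}$, so for large $K$ no box has more than $x/2$ vertices. Hence two boxes of this chain each contain at least $x/(2K)\ge|U'|/(2kK^k)$ vertices of $U'$. This is at least $s$, since $\rho$ is large, and the claim follows from $(*)$.
\end{proof}

For $i\notin I$, call a vertex of $U$ \emph{$i$-rich} if its in-degree and its out-degree in colour $i$ within $U$ are both at least $\gamma|U|/k$. Suppose that half of the vertices are not rich for any $i\notin I$. Then $2^{-k-1}|U|$ of them agree, for each $i\notin I$, on a direction in which their degree is small. They span fewer than $\gamma|U|^2$ edges with colours outside $I$, contrary to Claim~\ref{claim:dense}. So for some $i\notin I$, the set $Y$ of $i$-rich vertices has size at least $|U|/(2k)$.

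From now on all edges and copies have colour $i$. Put $\delta=\gamma/(2k)$, and call a subset of $U$ \emph{large} if it has at least $\delta|U|$ vertices. The set $Y$ is large. The in- and out-neighbourhoods of any vertex of $Y$ remain large after deleting $n_i$ vertices.

Suppose first that $t_i=1$, so $S_i$ is an oriented path. Put $x=\gamma|U|/(16k^2)\ge n_i$. There are at least $\gamma|U|^2/(2k^2)\ge4(x+n_i)|U|$ edges in $U$. By Lemma~\ref{lem:orpath}, some set of at least $x$ vertices contains no $\dirpath{n_i}$. By Lemma~\ref{lem:level}, it is a configuration of the type obtained by changing $t_i$ to $0$. Its ratio is at least $\gamma\rho/(16k^2)$, which contradicts the induction hypothesis.

Next suppose that $2\le t_i<\infty$. By induction, every large set contains every tree with at most $n_i$ vertices that splits into fewer than $t_i$ paths. So $S_i$ needs exactly $t_i$ paths. Deleting an edge between two of them leaves trees $S'$ and $S''$ that need fewer. Embed $S'$ in $Y$, and embed $S''$ in the unused part of the appropriate neighbourhood of the vertex of $S'$ to which it was attached. This gives a copy of $S_i$, a contradiction.

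Finally suppose that $t_i=\infty$. Choose an integer $M$, depending only on $k$, with $\delta M^\beta>1$. Every large set contains every oriented tree $S''$ with at most $n_i/M$ vertices. Indeed, otherwise replacing $n_i$ by $|V(S'')|$ gives a configuration of type $\mathbf t$ with ratio at least $\delta M^\beta\rho>\rho$. Root $S_i$, and let its \emph{core} $S'$ consist of the root and the vertices with more than $n_i/M$ descendants, a vertex being its own descendant. The core is a subtree with at most $M$ childless vertices, so it splits into at most $M$ paths. By induction, $Y$ contains a copy of $S'$. Each component of $S_i-V(S')$ has at most $n_i/M$ vertices and is attached to $S'$ by one edge. We embed these components one at a time, in the unused parts of the appropriate neighbourhoods. Again we obtain a copy of $S_i$, and this contradiction completes the proof.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

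Theorem~\ref{thm:main} gives the leading constant for directed paths, whereas Theorem~\ref{thm:trees} gives only the order of magnitude for trees. We do not know whether the directed path is asymptotically the hardest tree to find. Is it true that, with high probability, $T_N\to_kS$ for every oriented tree $S$ with at most $(1-o(1))m_k(T_N)$ vertices?

By Theorem~\ref{thm:main} and the colourings of arbitrary tournaments in \cite{bls}, the random tournament maximises $m_k(T)$ among $N$-vertex tournaments up to a constant factor, for every $k$. Our sharp upper bound uses randomness through Lemma~\ref{lem:embed}, so it leaves open whether another tournament does better by a constant factor. In particular, does every $N$-vertex tournament satisfy $m_2(T)\le(1+o(1))N/\sqrt{6\log N}$?

\end{document}
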